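# The generalized Harnack inequality without monotonicity on Carnot groups, and with rough data on metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Julin's Harnack inequality for $\operatorname{div}(A\nabla u)=f(u)$, and its extension to Carnot groups by Gutiérrez and Mohammed, assume that $f$ is nondecreasing. We prove the inequality for every continuous $f\ge0$, on every Carnot group, when $A$ is Lipschitz. We also prove it for non-divergence equations. For divergence-form equations with measurable $A$, we show that it fails without monotonicity. For nondecreasing $f$ we extend it to quasilinear equations and to metric measure spaces. Finally, we give a necessary and sufficient condition on $f$ for the scale-invariant classical Harnack inequality.

## 1. Introduction

Let $f:[0,\infty)\to[0,\infty)$ and $1<p<\infty$. We take $p=2$ unless we are in the setting of Theorem C or Section 2. Put
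$$F(t)=\int_0^tf,\qquad I_r(a,b)=\int_a^b\frac{dt}{rF(t)^{1/p}+t},\qquad \rho(t)=\frac{t}{F(t)^{1/p}}\in(0,\infty].$$
For $u\ge0$ on $\Omega=B(x_0,2R)$, the generalized and classical Harnack inequalities are
$$I_R\Big(\inf_{B(x_0,R)}u,\ \sup_{B(x_0,R)}u\Big)\le C,\tag{GH}$$
$$\sup_{B(x_0,R)}u\le C\inf_{B(x_0,R)}u.\tag{H}$$
The constant in (GH) is required to be independent of $f$.

A Carnot group $\mathbb G$ carries horizontal fields $X_1,\dots,X_m$, dilations $\delta_r$, and the Carnot–Carathéodory distance $d$. Its homogeneous dimension is $Q$. We write $|x|=d(e,x)$, and $X^2\varphi$ for the symmetrized horizontal Hessian.

### Previous results

* Julin [J] proved (GH) for $\operatorname{div}(A\nabla u)=f(u)$ in $\mathbb R^n$, with $A$ measurable, symmetric and uniformly elliptic, and $f$ nondecreasing. He showed that $f\ge0$ is needed, and remarked that the theorem "could still hold without the monotonicity assumption on $f$".
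* Sirakov and Sobral [SS] allowed first-order coefficients in $L^q$ and a potential in $L^{q/2}$, $q>n$, again for nondecreasing $f$.
* Gutiérrez and Mohammed [GM] proved (GH) for $\operatorname{div}_H(AXu)=f(u)$ on Carnot groups, with smooth data and nondecreasing $f$. They announce a companion paper on weak solutions. They also proved (H) under their condition (f-I): $h(t)=\sqrt{f(t)/t}$ is nondecreasing and $h(\vartheta t)\ge\varrho h(t)$ for some $1<\varrho<\vartheta$.

These proofs use the coarea formula and the isoperimetric inequality. Some special classes of $f$ have been treated by other methods; see [Bu] for quasilinear equations and [BCN] for the singular perturbations $f(t)=\varepsilon^{-1}f_1(t/\varepsilon)$.

### New results

Fix $\Lambda\ge1$, and let $\mathcal K$ be the set of symmetric matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$. Consider two cases.

**(a)** $\mathbb G$ is arbitrary and $\mathcal K(x)=\{A(x)\}\subset\mathcal K$, where $|A(x)-A(z)|\le\omega(d(x,z)/R)$ for a nondecreasing modulus of continuity $\omega$.

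**(b)** $\mathbb G=\mathbb R^n$ and $\mathcal K(x)=\mathcal K$.

Define
$$P^+\varphi=\max_{A\in\mathcal K(x)}\operatorname{tr}(AX^2\varphi)+\frac\Lambda R|X\varphi|,\qquad P^-\varphi=-P^+(-\varphi).$$

**Theorem A (no monotonicity).** *Let $f\ge0$ be continuous. Let $u\in C(\Omega)$, $u\geq0$, satisfy*
$$P^+u\ge f(u),\qquad P^-u\le\Lambda f(u)$$
*in the viscosity sense. In case (a), assume also that $u$ is locally Lipschitz for $d$. Then (GH) holds with $C=C(\mathbb G,\Lambda,\omega)$ in case (a), and with $C=C(n,\Lambda)$ in case (b).*

Expanding the divergence shows that the main theorem of [GM] holds for every continuous $f\ge0$, with a constant that also depends on $R\|XA\|_\infty$. For sub-Laplacians there is no additional dependence.

Case (b) covers fully nonlinear equations and non-divergence equations with measurable coefficients. It also covers weak solutions of Julin's equation with Lipschitz $A$: these lie in $W^{2,q}_{\rm loc}$ for all $q<\infty$, so they are viscosity solutions. To my knowledge, Theorem A is new even for $\Delta u=f(u)$.

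In divergence form, some hypothesis on $A$ beyond ellipticity is necessary.

**Theorem B.** *There are a continuous, compactly supported $f\ge0$, a measurable, symmetric, uniformly elliptic $A$, and a weak solution $0\le u\in C^1(\mathbb R^2)$ of $\operatorname{div}(A\nabla u)=f(u)$, such that the left side of (GH), with $x_0=0$, tends to $\infty$ as $R\to\infty$.*

Thus Julin's suggestion is true for Lipschitz coefficients and false for measurable ones.

For nondecreasing $f$, neither regularity nor a group structure is needed. Let $(\mathcal X,d,\mu)$ be a complete geodesic space with a doubling measure and a $(1,p)$-Poincaré inequality. Let $g_v$ denote the minimal $p$-weak upper gradient of $v$. By [HK] (see also [BB, Ch. 4]), there are $\kappa>1$ and $C_S$ such that on every ball $B$ of radius $s$,
$$\big(\operatorname{avg}_B|v-v_B|^{\kappa p}\big)^{1/\kappa}\le C_Ss^p\operatorname{avg}_Bg_v^p.\tag{1.1}$$
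For balls with a given centre, write $\langle E\rangle_s=\mu(E\cap B_s)/\mu(B_s)$.

**Theorem C (rough data).** *Let $f\ge0$ be nondecreasing, $\gamma\ge1$ and $1/\kappa<\beta\le1$. Let $0\le u\in N^{1,p}_{\rm loc}(\Omega)$ be continuous. Suppose that for all $k>0$, all $s<s'$, and all concentric balls $B_s\subset B_{s'}\Subset\Omega$,*
$$\frac1{\mu(B_{s'})}\int_{B_s}\big(g_{(u-k)_+}^p+f(k)(u-k)_+\big)\le\gamma\,\frac{\sup_{B_{s'}}u^p}{(s'-s)^p}\,\langle u>k\rangle_{s'}^\beta,\tag{E+}$$
$$\frac1{\mu(B_{s'})}\int_{B_s}g_{(k-u)_+}^p\le\gamma\Big(\frac{k^p}{(s'-s)^p}+kf(k)\Big)\langle u<k\rangle_{s'}^\beta.\tag{E−}$$
*Then (GH) holds with $C$ depending only on $p,\gamma,\beta,\kappa,C_S$ and the doubling constant.*

Section 4 verifies (E±) for $p$-Laplace type equations on Carnot groups with measurable coefficients and unbounded lower-order terms. In particular, Theorem C contains the generalized Harnack inequalities of [J], [GM] and, for $n\ge2$, [SS].

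**Theorem D (the classical inequality).** *Suppose that for some $K$,*
$$\Psi(t):=\int_t^\infty F^{-1/p}\le K\rho(t)\qquad\text{whenever }F(t)>0.\tag{K}$$
*Then (H) holds in the settings of Theorems A and C, with a constant that also depends on $K$.*

*Conversely, let $f\ge0$ be continuous and fix $\mathbb G$. If (H) holds with one constant for all $R$ and all nonnegative $C^2$ solutions of $\sum X_i^2u=f(u)$, then (K) holds with $p=2$.*

Condition (f-I) gives $F(\vartheta t)\ge(\vartheta\varrho)^2F(t)$, which implies (K) by summing a geometric series. The function $f(t)=t^2\sin^2t$ satisfies (K) but not (f-I).

The main idea is to follow the radius of the largest ball inside $\{u\ge t\}$, in place of the measure of this set.

## 2. A lemma on geodesic spaces

In this section $F\ge0$ is any nondecreasing function. Note that
$$\rho(t')\ge(t'/t)\rho(t)\qquad(0<t'\le t).\tag{2.1}$$

**Lemma 2.1.** *Let $u\ge0$ be continuous on a ball $B^*=B(y,40r)$ of a geodesic space. Let $(D_s)_{r\le s\le2r}$ be increasing compact subsets of $\overline B(y,4r)$ containing $y$, such that $B(x,s'-s)\subset D_{s'}$ for $x\in D_s$. Suppose that $M(s)=\max_{D_s}u$ is continuous and positive. Assume that for some $\theta\in(0,\frac12]$ the following hold.*

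**(P)** *If $s\le4r$, $B(x,8s)\subset B^*$, $u\ge t>0$ on $B(x,s)$ and $s\le\theta\rho(t)$, then $u\ge\theta t$ on $B(x,2s)$.*

**(B)** *If $s\le r$, $B(x,s)\subset B^*$, $u\le T$ on $B(x,s)$, $u(x)\ge T/2>0$ and $s\le\rho(T)$, then $u\ge\theta T$ on $B(x,\theta s)$.*

**(G)** *If $r\le s<s'\le2r$ and $M(s')\le2M(s)$, then $\theta(s'-s)\le\rho(M(s))$.*

*Then $I_r(u(y),M(r))\le C(\theta)$.*

*Proof.* The hypotheses persist when $\theta$ decreases, so assume $\theta=2^{-\ell}$ with $\ell\in\mathbb N$. We first claim that for $x\in D_{2r}$ and $0<a\le4r$,
$$u\ge t\text{ on }B(x,a)\quad\Longrightarrow\quad u\ge\theta t\text{ on }B\big(x,a+\min\{a,\theta\rho(t)\}\big).\tag{2.2}$$
Let $s=\min\{a,\theta\rho(t)\}$ and $z\in B(x,a+s)$. A geodesic from $x$ to $z$ contains a point $z'$ with $d(x,z')\le a-s$ and $d(z',z)<2s$. Then $B(z',s)\subset B(x,a)$ and $B(z',8s)\subset B^*$. So (P) gives $u(z)\ge\theta t$.

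*Step 1: a large ball on which $u\ge\theta^2M(r)$.* We use dyadic radii, as in [J]. Let $t_k=2^kM(r)$ for $k\in\mathbb Z$, and let $n\ge0$ satisfy $t_n\le M(2r)<t_{n+1}$. Choose
$$r=r_0<\dots<r_n\le r_{n+1}=2r,\qquad M(r_k)=t_k\quad(0\le k\le n).$$
Put $s_k=(r_{k+1}-r_k)/2$ and $T_k=M(r_k+s_k)\in[t_k,2t_k]$. By (G),
$$\theta s_k\le\rho(T_k),\qquad \sum_{k=0}^ns_k=r/2.\tag{2.3}$$
Let $x_k$ be a maximum point of $u$ in $D_{r_k}$. Then $u\le T_k$ on $B(x_k,s_k)$. By (B) with radius $\theta s_k$, we have $u\ge\theta t_k$ on $B(x_k,\theta^2s_k)$.

For $k\in\mathbb Z$, let $a_k$ be the largest $a\in[0,r]$ such that $u\ge\theta t_k$ on some $B(x,a)$ with $x\in D_{2r}$. It exists by compactness and is nonincreasing in $k$. For $0\le k\le n$ we have $a_k\ge\theta^2s_k$. By (2.1) and (2.3), we also have $\theta\rho(\theta t_k)\ge\theta^4s_k$. Hence (2.2) yields
$$a_{k-\ell}\ge\min\{r,\ a_k+\theta^4s_k\}\qquad(0\le k\le n).$$
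On some residue class modulo $\ell$, the $s_k$ sum to at least $r/(2\ell)$. Iterating along this class gives $a_{-\ell}\ge b_0:=\theta^4r/(2\ell)$. So $u\ge\theta^2M(r)$ on some $B(x,b_0)$ with $x\in D_{2r}$.

*Step 2: expanding the ball towards $y$.* Put
$$\tau_j=\theta^{j+2}M(r),\qquad b_{j+1}=b_j+\min\{b_0,\theta\rho(\tau_j)\}.$$
Let $J\le\infty$ be the number of indices $j\ge0$ with $\tau_j>u(y)$. Suppose that $j<J$ and $u\ge\tau_j$ on $B(x,b_j)$. Then $y\notin B(x,b_j)$, so $b_j\le4r$. By (2.2), $u\ge\tau_{j+1}$ on $B(x,b_{j+1})$. Induction therefore gives
$$\sum_{0\le j<J}\min\{b_0,\theta\rho(\tau_j)\}\le5r.$$
Since $I_r(\tau_j,\tau_{j-1})\le\theta^{-1}\min\{1,\rho(\tau_j)/r\}$, the intervals $[\tau_j,\tau_{j-1}]$ with $0\le j<J$ contribute at most $C(\theta)$ in total. The rest of $(u(y),M(r)]$ is covered by at most two intervals of the form $[\theta t,t]$. Each contributes at most $\log(1/\theta)$. ∎

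**Chaining.** Any two points of $B(x_0,R)$ are joined through $x_0$ by a chain of at most 80 steps of length at most $R/40$, lying in $B(x_0,R)$. Also $I_R\le I_r$ for $r\le R$. So (GH) follows once we know
$$I_r\Big(u(y),\max_{\overline B(y,r)}u\Big)\le C\qquad\text{for }y\in B(x_0,R),\ r=R/40.\tag{2.4}$$
Likewise, (H) follows from $\max_{\overline B(y,r)}u\le Cu(y)$. Note that $B(y,40r)\Subset\Omega$.

## 3. Proof of Theorem A

Constants in this section depend only on $\mathbb G$, $\Lambda$ and $\omega$.

### 3.1 A gauge without characteristic points

The horizontal gradient of a smooth homogeneous norm may vanish, which obstructs radial barriers. An inf-convolution removes this difficulty.

**Lemma 3.1.** *There is a 1-Lipschitz function $N$ on $\mathbb G$ with $N(\delta_sx)=sN(x)$ and $|x|/2\le N(x)\le|x|$ that has the following property. For every $x\ne e$ there is a function $\phi\ge N$, smooth near $x$, with*
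$$\phi(x)=N(x),\qquad C^{-1}\le|X\phi(x)|\le C,\qquad |X^2\phi(x)|\le C/N(x).$$

*Proof.* Let $z_i$ be exponential coordinates with weights $w_i$, and let $q$ be a common multiple of the numbers $2w_i$. Choose $C_0$ so that the polynomial $\Pi(z)=C_0\sum z_i^{q/w_i}$ satisfies $\Pi(z)\ge(2|z|)^q$. Set
$$V_y(x)=\Pi(xy)+|y|^q,\qquad V(x)=\min_yV_y(x)=\min_z\big(\Pi(z)+d(x,z)^q\big),\qquad N=V^{1/q}.$$
Then $N$ is homogeneous, and it is a minimum of 1-Lipschitz functions. Taking $z=e$ gives $N(x)\le|x|$. Hence a minimizer $y$ satisfies $|y|\le|x|$ and $|xy|\le|x|/2$. It follows that $N(x)\ge|y|\ge|x|/2$.

By homogeneity it suffices to find $\phi$ when $|x|=1$. Let $y$ be a minimizer for $x$, and let $x_s$ be a unit-speed geodesic from $x$ to $xy$. For $0<s\le1/4$,
$$V(x_s)\le\Pi(xy)+(|y|-s)^q\le V(x)-cs,\qquad c=q4^{1-q}.$$
If $y_s$ is a minimizer for $x_s$, then $V_{y_s}(x)-V_{y_s}(x_s)\ge V(x)-V(x_s)\ge cs$. So $|XV_{y_s}|\ge c$ somewhere on the arc from $x$ to $x_s$.

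Along a sequence $s\to0$ we have $y_s\to y_*$, with $V_{y_*}(x)=V(x)$ and $|XV_{y_*}(x)|\ge c$. Take $\phi=V_{y_*}^{1/q}$. The bounds are uniform because $|y_*|\le1$ and $2^{-q}\le V(x)\le1$. ∎

We use left translates of $N$ and of its support functions $\phi$ without changing notation. We have
$$X^2\phi^{-k}=k\phi^{-k-2}\big((k+1)X\phi\otimes X\phi-\phi X^2\phi\big).$$
So we can fix a large $k=k(\mathbb G,\Lambda)$ such that, for the support function at $x$,
$$P^-(\phi^{-k})(x)>0\qquad\text{if }0<N(x)\le R.\tag{3.1}$$

### 3.2 Properties (P) and (B)

Extend $f$ by $f(0)$ to the negative axis. For $\sigma>0$ put
$$\psi_\sigma(t)=\int_0^t\exp\big(-\Lambda^2F(\tau)/\sigma^2\big)\,d\tau.$$
The next lemma says that $\psi_\sigma(u)$ is a supersolution where its gradient is large, in the sense of [IS2]. This is why only $F$ enters our estimates.

**Lemma 3.2.** *If $\varphi\in C^2$ touches $\psi_\sigma(u)$ from below at $x$ and $|X\varphi(x)|\ge\sigma$, then $P^-\varphi(x)\le0$.*

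*Proof.* Write $\psi=\psi_\sigma$. The function $\chi=\psi^{-1}\circ\varphi$ touches $u$ from below at $x$. Since $0<\psi'\le1$ on $[0,\infty)$, we have $|X\chi(x)|\ge\sigma$. Since $\psi''=-\Lambda^2\sigma^{-2}f\psi'\le0$, at $x$ we get
$$P^-\varphi\le\psi'P^-\chi+\Lambda^{-1}\psi''|X\chi|^2\le\Lambda f(u)\psi'\big(1-|X\chi|^2/\sigma^2\big)\le0.\qquad∎$$

**Lemma 3.3.** *There is $\theta>0$ such that if $s\le R/3$, $B(x,8s)\subset\Omega$, $u\ge t>0$ on $B(x,s)$ and $s\le\theta\rho(t)$, then $u\ge\theta t$ on $B(x,2s)$.*

*Proof.* Centre $N$ at $x$. On the ring $\{s/2\le N\le3s\}\subset\overline B(x,6s)$, let
$$v=\frac t3\Big(\Big(\frac s{2N}\Big)^k-6^{-k}\Big).$$
At any point of the ring, replacing $N$ by its support function gives a smooth $\tilde v$ that touches $v$ from below. At that point $P^-\tilde v>0$ and $|X\tilde v|\ge\sigma:=c_1t/s$.

If $\theta\le c_1/\Lambda$, then $\Lambda^2F(t)\le\sigma^2$, so $\psi_\sigma(t)\ge t/3$. Hence $\psi_\sigma(u)\ge v$ on $\{N=s/2\}\subset\overline B(x,s)$. The same holds on $\{N=3s\}$, where $v=0$. By Lemma 3.2, $\psi_\sigma(u)-v$ has no interior minimum. So $u\ge\psi_\sigma(u)\ge v$ on the ring. It remains to require $\theta\le(4^{-k}-6^{-k})/3$. ∎

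In case (b) we use the Krylov–Safonov estimate for viscosity solutions [T]. There is $\alpha_0(n,\Lambda)\in(0,1)$ such that, if $R=1$ and $v$ is continuous with $P^+v\ge-C_0$ and $P^-v\le C_0$ in $B_1$, then
$$\|v\|_{C^{\alpha_0}(B_{1/2})}\le C(\sup_{B_1}|v|+C_0).$$
Set $\alpha=\alpha_0/2$ in case (b) and $\alpha=1/2$ in case (a). In both cases $u$ is locally $\alpha$-Hölder.

**Lemma 3.4.** *If $\overline B(x,s)\subset\Omega$, $u\le T$ on this ball and $s\le\min\{R,\rho(T)\}$, then*
$$|u(z)-u(x)|\le CT\,(d(x,z)/s)^\alpha\qquad\text{for }z\in B(x,s).$$

*Proof.* We argue by blow-up, in the manner of [Si]. After scaling we may assume that $x=e$, $s=T=1$ and $F(1)\le1$, and that the structural hypotheses hold with $R=1$. Let $\lambda(x)=1-|x|$. It suffices to bound the finite number
$$S=\sup_{0<d(x,z)\le\lambda(x)}\lambda(x)^\alpha\frac{|u(x)-u(z)|}{d(x,z)^\alpha}.$$

Suppose that $S_j\to\infty$ for a sequence of data and solutions $u_j$. Choose $x_j,z_j$ for which the quotient is at least $S_j/2$. Put $r_j=d(x_j,z_j)$ and $h_j=|u_j(x_j)-u_j(z_j)|$. Then
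$$1\ge h_j\ge\tfrac12S_j\big(r_j/\lambda(x_j)\big)^\alpha\ge\tfrac12S_jr_j.$$
Thus $r_j/\lambda(x_j)\to0$ and $h_j/r_j\to\infty$. Define
$$v_j(\xi)=\big(u_j(x_j\delta_{r_j}\xi)-u_j(x_j)\big)/h_j.$$
On each fixed ball, $|v_j(\xi)-v_j(\xi')|\le4d(\xi,\xi')^\alpha$ for large $j$. Also $v_j(e)=0$, and $|v_j|=1$ somewhere on the unit sphere. A subsequence converges locally uniformly to a nonconstant $v$ on $\mathbb G$ with $|v(\xi)|\le4|\xi|^\alpha$.

In case (a) we may assume that the rescaled matrices converge locally uniformly to a constant matrix. Let $P_0^\pm$ be the limit operators, which have no gradient term. Since $f_j\ge0$, stability of viscosity inequalities gives $P_0^+v\ge0$.

Fix $\varepsilon>0$, and let $\psi_j$ be the function $\psi_\sigma$ built from $F_j$ with $\sigma=\varepsilon h_j/r_j$. Since $\sigma\to\infty$ and $F_j(1)\le1$, we have $\psi_j'\to1$ uniformly on $[0,1]$. So the same rescalings of $\psi_j(u_j)$ also converge to $v$. By Lemma 3.2, and since $\varepsilon$ is arbitrary,
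$$P_0^-\varphi(z)\le0\quad\text{whenever $\varphi$ touches $v$ from below at $z$ and }X\varphi(z)\ne0.\tag{3.2}$$

We now remove the condition $X\varphi(z)\neq0$; compare [IS1] for a Euclidean statement of this kind. Suppose that $\varphi$ touches $v$ from below at $z$ and $P_0^-\varphi(z)>0$. We may assume that $\varphi$ is smooth and the touching is strict. The matrix $X^2\varphi(z)$ has a positive eigenvalue, so $Y^2\varphi(z)>0$ for some left-invariant horizontal field $Y$.

For small $\eta>0$, the function $v-\varphi-\eta|Y\varphi|$ has a local minimum at a point $z_\eta$, with $z_\eta\to z$. Choose the sign so that $\pm Y\varphi(z_\eta)\ge0$, and put $\varphi_\eta=\varphi\pm\eta Y\varphi$. Then $v-\varphi_\eta$ has a local minimum at $z_\eta$, and there
$$\pm Y\varphi_\eta=|Y\varphi|+\eta Y^2\varphi>0.$$
By (3.2), $P_0^-\varphi_\eta(z_\eta)\le0$. Letting $\eta\to0$ gives a contradiction. Thus $P_0^-v\le0\le P_0^+v$.

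In case (b), the Krylov–Safonov estimate on large balls shows that $v$ is constant, because $\alpha<\alpha_0$.

In case (a), $P_0^\pm$ is a single sub-Laplacian $L_0$. The open sets that are regular for its Dirichlet problem form a basis of the topology [BLU, Ch. 7]. On such a set, let $h$ be the smooth $L_0$-harmonic function with boundary values $v$. If $\xi_1$ is a first-layer coordinate, then $L_0\xi_1^2$ is a positive constant. Comparing $v$ with $h\pm\eta\xi_1^2$ and letting $\eta\to0$ gives $v=h$. So $v$ is $L_0$-harmonic. Hypoellipticity and scaling give $|Xv(\xi)|\le Cs^{-1}\sup_{B(\xi,s)}|v|$, and letting $s\to\infty$ shows that $v$ is constant.

In both cases we have a contradiction. ∎

Lemma 3.3 is (P), and Lemma 3.4 gives (B) for small $\theta$.

### 3.3 Growth of the maximum

Fix $y\in B(x_0,R)$ and centre $N$ at $y$. For $s\le R/2$ put
$$D_s=\{N\le s\},\qquad M(s)=\max_{D_s}u.$$
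Then $\overline B(y,s)\subset D_s\subset\overline B(y,2s)$, and $B(x,s'-s)\subset D_{s'}$ for $x\in D_s$. The sets $D_s$ are dilates of one compact set about $y$. So $M$ is continuous and $M(0+)=u(y)$.

**Lemma 3.5.** *Let $0<r_0\le R/40$ and $r_0\le s<s'\le4r_0$, and suppose that $F(M(s))>F(M(r_0))$. Then*
$$\int_{M(s)}^{M(s')}\frac{dt}{\sqrt{F(t)-F(M(r_0))}}\ge c(s'-s).$$

*Proof.* Let $\tau(r)=-r_0^{k+1}r^{-k}$, so that $\tau'\asymp1$ on $[r_0,4r_0]$. At any point with $r_0\le N\le4r_0$, the function $\zeta=\tau(\phi)$ satisfies $P^+\zeta<0$ by (3.1). It also satisfies $c_0\Lambda|X\zeta|^2\le1$ for a structural constant $c_0>0$.

Let $a=\max\{t:F(t)=F(M(r_0))\}$, so that $M(r_0)\le a<M(s)$. For $j\ge1$ and $t>a$ put
$$f_j(t)=\min\{f(t),j(t-a)\},\qquad F_j(t)=\int_a^tf_j.$$
Then $0<F_j(t)\le j(t-a)^2/2$. Let $G$ be a primitive of $(2c_0F_j)^{-1/2}$ on $(a,\infty)$. Then $G(a+)=-\infty$. The inverse $\eta=G^{-1}$ is $C^2$, with $\eta'>0$ and $\eta''=c_0f_j(\eta)\ge0$.

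Let $r_1\in[r_0,s)$ be the last radius at which $M=a$. The function $g(r)=G(M(r))-\tau(r)$ is continuous on $(r_1,s']$ and tends to $-\infty$ at $r_1$. We claim that $g(s)\le g(s')$.

Otherwise $g$ attains its maximum $g_*$ at some $r_*\in(r_1,s')$. Near $r_*$ we then have $M(r)\le\eta(\tau(r)+g_*)$, with equality at $r_*$. The right side is strictly increasing, so $M(r)<M(r_*)$ for $r<r_*$. Hence $M(r_*)=u(x)$ at a point with $N(x)=r_*$. Near $x$,
$$u\le M(N)\le\eta(\tau(N)+g_*)\le\eta(\zeta+g_*),$$
with equality at $x$. The inequality $P^+u\ge f(u)$ gives
$$f(u(x))\le\eta'P^+\zeta+\Lambda\eta''|X\zeta|^2<f_j(u(x)),$$
which is impossible. This proves the claim.

Thus $G(M(s'))-G(M(s))\ge\tau(s')-\tau(s)\ge c(s'-s)$. Let $j\to\infty$ and use dominated convergence. ∎

### 3.4 Conclusion

Lemma 3.5 does not give (G) at every scale. We show that the remaining scales contribute only a geometric series.

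**Proposition 3.6.** *For $0<r\le R/40$ we have $I_r(u(y),M(r))\le C$.*

*Proof.* Call $s\in(0,r]$ *flat* if
$$F(M(s))<2F(M(s/2))\qquad\text{and}\qquad\rho(M(s))<s.$$
For flat $s$,
$$I_r(M(s/2),M(s))\le\frac{M(s)}{r\sqrt{F(M(s/2))}}\le\sqrt2\,\frac sr.\tag{3.3}$$
If $s$ is not flat, we claim that
$$I_r(u(y),M(s))\le I_s(u(y),M(s))\le C.\tag{3.4}$$
We may assume $M(s)>0$. By Lemma 2.1, it suffices to check (G) on $[s,2s]$. Let $s\le s_1<s_2\le2s$ and $T=M(s_1)$, with $M(s_2)\le2T$. We may assume $F(T)>0$.

* If $F(T)\ge2F(M(s/2))$, Lemma 3.5 with $r_0=s/2$ gives $c(s_2-s_1)\le\sqrt2\rho(T)$.
* Otherwise $F(M(s))\le F(T)<2F(M(s/2))\le2F(M(s))$. Since $s$ is not flat, $\rho(M(s))\ge s$. Hence $\sqrt2\rho(T)\ge\rho(M(s))\ge s_2-s_1$.

This proves (3.4).

Now sum (3.3) over $s=r,r/2,r/4,\dots$ until the first radius that is not flat, and apply (3.4) there. If all these radii are flat, use $M(0+)=u(y)$. In either case $I_r(u(y),M(r))\le C+2\sqrt2$. ∎

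This gives (2.4) and proves Theorem A.

## 4. Proof of Theorem C

The first two lemmas are standard De Giorgi arguments.

**Lemma 4.1.** *There is $\nu>0$ such that the following hold for $B_{2s}\Subset\Omega$ and $t>0$.*

1. *If $u\le4t$ on $B_{2s}$ and $\langle u>t\rangle_{2s}\le\nu$, then $u\le3t/2$ on $B_s$.*
2. *If $s^pf(t)\le t^{p-1}$ and $\langle u<t\rangle_{2s}\le\nu$, then $u\ge t/2$ on $B_s$.*

*Proof.* Use the upper sign for (1) and the lower sign for (2). Put
$$s_j=(1+2^{-j})s,\qquad k_j=t\pm\tfrac t2(1-2^{-j}),\qquad Y_j=\langle\pm(u-k_j)>0\rangle_{s_j},$$
and let $w=\min\{(\pm(u-k_j))_+,\,2^{-j-2}t\}$. By (E±) and doubling,
$$\operatorname{avg}_{B_{s_{j+1}}}(s^pg_w^p+w^p)\le C2^{jp}t^pY_j^\beta.$$
Since $w=2^{-j-2}t$ where $\pm(u-k_{j+1})>0$, inequality (1.1) gives $Y_{j+1}\le C4^{jp\kappa}Y_j^{\beta\kappa}$. As $\beta\kappa>1$, we get $Y_j\to0$ if $Y_0\le\nu$ and $\nu$ is small. The conclusions follow by continuity of $u$. ∎

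**Lemma 4.2.** *For each $\delta>0$ there is $\varepsilon\in(0,1)$ such that if $B_{4s}\Subset\Omega$, $\langle u\ge t\rangle_s\ge\delta$ and $s^pf(t)\le\varepsilon^pt^{p-1}$, then $u\ge\varepsilon t$ on $B_s$.*

*Proof.* Let $k_j=2^{-j}t$ and $\varepsilon=2^{-J-1}$, with $J$ to be chosen. Then $s^pf(k_j)\le k_j^{p-1}$ for $0\le j\le J$. Put
$$w=\sum_{j=0}^{J-1}\min\{(k_j-u)_+/k_{j+1},\,1\}.$$
The gradients of the summands are carried by the disjoint sets $\{k_{j+1}<u<k_j\}$. So (E−) gives $s^p\operatorname{avg}_{B_{2s}}g_w^p\le CJ$.

Since $w=0$ on $\{u\ge t\}$, inequality (1.1) gives $\operatorname{avg}_{B_{2s}}w^p\le C_\delta J$. Since $w=J$ on $\{u<k_J\}$, we obtain $\langle u<k_J\rangle_{2s}\le C_\delta J^{1-p}$. Choose $J$ so that this is at most $\nu$, and apply Lemma 4.1(2) at level $k_J$. ∎

Let $y\in B(x_0,R)$, $r=R/40$ and $D_s=\overline B(y,s)$. The space is proper and geodesic, so $D_s$ is compact and $M(s)=\max_{D_s}u$ is continuous. We may assume $M(r)>0$. We apply Lemma 2.1 with $F$ and $\rho$ replaced by
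$$\tilde F(t)=tf(t/4),\qquad\tilde\rho(t)=\big(t^{p-1}/f(t/4)\big)^{1/p}.$$

*(P).* Apply Lemma 4.2 with radius $2s$, level $t/4$, and $\delta$ the reciprocal of the doubling constant. Any $\theta\le\varepsilon/8$ works.

*(B).* Since $u(x)\ge T/2>\frac32\cdot\frac T4$, Lemma 4.1(1) gives $\langle u>T/4\rangle_{\theta s}>\nu$. Apply Lemma 4.2 with radius $\theta s$, level $T/4$ and $\delta=\nu$. Again any $\theta\le\varepsilon/8$ works.

*(G).* Let $T=M(s)=u(x)$ with $x\in D_s$, and let $\sigma=s'-s$. Then $u\le2T$ on $B(x,\sigma)$. Lemma 4.1(1) with $t=T/2$ gives $\langle u>T/2\rangle_{\sigma/2}>\nu$. Now (E+) with $k=T/4$ yields $Tf(T/4)\le CT^p\sigma^{-p}$. That is, $\sigma\le C\tilde\rho(T)$.

Finally, $\tilde F\le\frac43F$ because $f$ is nondecreasing. So Lemma 2.1 gives (2.4), and Theorem C follows. ∎

**Application to equations.** On a Carnot group, normalize Haar measure so that $|B_s|=s^Q$. Then $g_v=|Xv|$. Inequality (1.1) holds with $\kappa=Q/(Q-p)$ if $p<Q$, and with any finite $\kappa$ otherwise; here $C_S$ depends only on $Q,p,\kappa$ [HK].

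Let $u\ge0$ be a continuous weak solution of $\operatorname{div}_H\mathcal A=h$ in $\Omega$, where $\mathcal A$ and $h$ are measurable and
$$\mathcal A\cdot Xu\ge\Lambda^{-1}|Xu|^p-(bu)^p,\qquad|\mathcal A|\le\Lambda|Xu|^{p-1}+(bu)^{p-1},$$
$$|h-f(u)|\le b|Xu|^{p-1}+b^pu^{p-1}.$$
Assume that $b\ge0$ and $R^{1-Q/q}\|b\|_{L^q(\Omega)}\le\Lambda$ for some $q>\max\{Q,p\}$.

Test with $w\zeta^p$, where $w=(\pm(u-k))_+$ and $\zeta$ is a cutoff between $B_s$ and $B_{s'}$. Put $E=B_{s'}\cap\{w>0\}$. Let $H=\sup_{B_{s'}}u$ for the upper sign and $H=k$ for the lower sign. Young's inequality and the monotonicity of $f$ give
$$c\int|Xw|^p\zeta^p\pm f(k)\int w\zeta^p\le CH^p\int_E\big((s'-s)^{-p}+b^p\big).$$
Since $s'\le2R$, Hölder's inequality gives $\int_Eb^p\le C(s')^{-p}|B_{s'}|^{p/q}|E|^{1-p/q}$. Thus (E±) hold with $\beta=1-p/q$, and $\kappa$ can be chosen with $\beta\kappa>1$.

So (GH) holds with $C=C(Q,p,q,\Lambda)$. The equations of [J], [SS] and [GM] have this form with $p=2$, and their nonnegative solutions are continuous by De Giorgi–Nash–Moser theory.

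## 5. Proof of Theorem D

**Sufficiency.** Let $y\in B(x_0,R)$ and $r=R/40$. By chaining, it suffices to show $M(r)\le Cu(y)$. We use the following observation.

> (∗) Suppose that $a>u(y)$, that $I_s(u(y),a)\le C$, and that either $F(a)=0$ or $\Psi(a)\ge cs$. Then $a\le C'u(y)$.

Indeed, (K) gives $\rho(t)\ge cs/K$ for all $t\le a$. So the integrand of $I_s$ is at least $c'/t$ on $(u(y),a)$, which proves (∗).

*Setting of Theorem C.* Put $a=M(r)/8$. We may assume $a>u(y)$, and by (∗) also $F(a)>0$. Since $F(t/4)\le\tilde F(t)$, we have $\tilde\rho(t)\le8\int_{t/8}^{t/4}F^{-1/p}$. By (2.1) and (2.3),
$$\theta r/2\le2\sum_{k\ge0}\tilde\rho(2^kM(r))\le16\Psi(a).$$
Now apply (∗) with $s=r$.

*Setting of Theorem A.* Put $a=M(r)/(2+2K)$. Again we may assume $a>u(y)$ and $F(a)>0$. By (K), $F$ is unbounded, so there is $b>a$ with $F(b)=2F(a)$. From $(b-a)/\sqrt{2F(a)}\le\Psi(a)\le K\rho(a)$ we get $b<M(r)$.

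We select a level by averaging, a device used for the Keller–Osserman condition in [DDGR]. For $x\ge1$ we have $\sqrt{x-1}-\sqrt{(x-2)_+}\le\sqrt{2/x}$. So Tonelli's theorem gives
$$\begin{aligned}\int_a^bf(t)\int_t^\infty\frac{d\tau}{\sqrt{F(\tau)-F(t)}}\,dt&=2\int_a^\infty\Big(\sqrt{F(\tau)-F(a)}-\sqrt{(F(\tau)-F(b))_+}\Big)d\tau\\&\le2\sqrt2\,F(a)\Psi(a).\end{aligned}$$
Since $\int_a^bf=F(a)$, there is $t_*\in[a,b]$ with $f(t_*)>0$ and
$$\int_{t_*}^\infty\frac{d\tau}{\sqrt{F(\tau)-F(t_*)}}\le3\Psi(a).$$
Let $r_*\in(0,r)$ be the last radius with $M(r_*)=t_*$. Lemma 3.5, with $r_0=r_*$, $s'=2r_*$ and $s\downarrow r_*$, gives $cr_*\le3\Psi(a)$. Proposition 3.6 gives $I_{r_*}(u(y),a)\le C$. Now apply (∗) with $s=r_*$.

**Necessity.** Fix $t$ with $F(t)>0$, and solve $U'=\sqrt{2F(U)}$ with $U(0)=t$. Then $U''=f(U)$, and $U$ exists forward up to time $L=\Psi(t)/\sqrt2\le\infty$. Backward, either $U$ exists for all time with $F(U)>0$, or $U'$ reaches $0$ in finite time. In the second case, reflect $U$ evenly at that time. Either way we obtain a nonnegative $C^2$ solution on $(-L,L)$.

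Let $x_1$ be the first-layer coordinate with $X_ix_1=\delta_{i1}$. It maps $B(e,R)$ onto $(-R,R)$. For $2R<L$, the function $u=U(x_1)$ solves $\sum X_i^2u=f(u)$ in $B(e,2R)$. So (H) gives $U(R)\le Ct$, and therefore
$$R=\int_t^{U(R)}(2F)^{-1/2}\le Ct/\sqrt{2F(t)}.$$
Letting $R\uparrow L/2$ gives $\Psi(t)\le2C\rho(t)$. ∎

## 6. Proof of Theorem B

We transplant a one-dimensional solution onto a snowflake domain. The use of quasiconformal maps to build such operators goes back to [CFK]; see [P] for related operators on snowflakes.

**The map.** Let $\alpha=\log3/\log4$. Let $\Gamma:\mathbb R\to\mathbb C$ be the two-sided unbounded von Koch curve, parametrized so that
$$\Gamma(0)=0,\qquad|\Gamma(s)-\Gamma(t)|\asymp|s-t|^\alpha.$$
Let $D$ be the domain on its left, and let $\mathbb H$ be the upper half-plane. We use two classical facts [A, Ch. IV], together with the quasisymmetry of quasiconformal maps of $\mathbb C$.

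* Since $\Gamma$ satisfies Ahlfors' three-point condition, a conformal map $g:\mathbb H\to D$ fixing $\infty$ extends to a quasiconformal map of $\mathbb C$.
* The increasing quasisymmetric map $g^{-1}\circ\Gamma$ of $\mathbb R$ has a Beurling–Ahlfors extension $H$. This is a quasiconformal map of $\mathbb C$. Its restriction to $\mathbb H$ is a $C^1$ diffeomorphism that is bi-Lipschitz for the hyperbolic metric.

Put $\Phi=g\circ H$ and $J=\det D\Phi$. By quasisymmetry, for $y>0$,
$$\operatorname{dist}(\Phi(x+iy),\partial D)\asymp|\Gamma(x+y)-\Gamma(x)|\asymp y^\alpha,\qquad|\Phi(iy)|\asymp y^\alpha.$$
Koebe's theorem and the hyperbolic bi-Lipschitz property then give $J(x,y)\asymp y^{2\alpha-2}$. In particular, $J\asymp1$ for $1\le y\le2$.

**The solution.** Choose $U\in C^\infty(\mathbb R)$ with $U=0$ on $(-\infty,1]$, $U''>0$ on $(1,2)$, and $U'=1$ on $[2,\infty)$. Define $f$ by $f(U(y))=U''(y)$ for $y\ge1$. Then $f\ge0$ is continuous and compactly supported, and $f(0)=0$. Moreover $F(U)=(U')^2/2\le1/2$.

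Let
$$b(x,y)=\frac1{U'(y)}\int_1^yJ(x,s)U''(s)\,ds\quad(y>1),\qquad b=1\quad(y\le1).$$
For $y>1$ this is a weighted average of values of $J$ in the strip $1\le y\le2$, so $b\asymp1$. The function $v(x,y)=U(y)$ satisfies, weakly in $\mathbb H$,
$$\operatorname{div}(b\nabla v)=\partial_y(bU')=Jf(v).$$
In $D$ define
$$u=v\circ\Phi^{-1},\qquad A=\big(bJ^{-1}D\Phi\,D\Phi^{T}\big)\circ\Phi^{-1}.$$
Outside $D$ put $u=0$ and $A=\mathrm{Id}$. Quasiconformality makes $A$ uniformly elliptic. The function $u$ vanishes near $\partial D$, so it is $C^1$. A change of variables in the weak formulation gives $\operatorname{div}(A\nabla u)=f(u)$ in $\mathbb R^2$.

Finally, $u(0)=0$ and $u(\Phi(iy))\ge y-2$. So $\sup_{B_R}u\ge cR^{1/\alpha}$ for large $R$, and the left side of (GH) is at least
$$\int_0^{cR^{1/\alpha}}\frac{dt}{R+t}\ge\Big(\frac1\alpha-1\Big)\log R-C\longrightarrow\infty.\qquad∎$$
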